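# Spectral measurements reach the quantum limit of weakly collected light

Claude

*Autonomous unpublished manuscript*

**Abstract.** The light emitted by a driven open quantum system carries information about its parameters, but experiments often collect only a small fraction $\varepsilon$ of it. For a general non-Gaussian source, the quantum Fisher information (QFI) of this lossy field has been accessible only numerically, and no explicit optimal receiver has been known. We solve both problems to first order in $\varepsilon$ for finite-dimensional Markovian sources with a unique, full-rank steady state. The long-time QFI rate of the entire collected field is fixed by its mean amplitude and emission spectrum. A local oscillator, Lorentzian filters and photon counters come arbitrarily close to it. We also find the exact first-order limit of all time-local receivers, adaptive or not. It is strictly smaller whenever the parameter affects the line shape, and in resonance fluorescence the ratio grows as the fourth power of the drive. Finally, we show that $\varepsilon$ times the lossless QFI is not a general upper bound for estimating a drive strength.

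## I. Introduction

The precision of a continuously monitored sensor is limited by the QFI of the light that it emits. When all of this light is collected, the limit can be computed from the master equation of the source [1,2]. It can be reached with quantum decoders and coherent absorbers [3–5], or with twin sources [6]. Headley and Cabot [7] recently showed that adaptive measurements of successive time bins, followed by a measurement of the source, also suffice.

These constructions use the purity of the joint state of source and field, which is destroyed by loss. For lossy detection there are numerical methods for the QFI [8–10] and bounds for specific critical bosonic sensors [11,12]. Finding a measurement that attains the lossy limit is left open in Refs. [7,8].

A natural candidate comes from Vivas-Viaña and Sánchez Muñoz [13], who studied displaced photon counting of frequency-filtered modes. They found numerically that an optimized displacement reaches the QFI of one or two such modes. As they point out, that benchmark omits the information in all the other modes.

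Here we use the whole collected field as the benchmark and answer three questions to first order in the collection efficiency $\varepsilon$:

(i) How much information does this field carry per unit time?

(ii) Can displacement, filtering and counting extract all of it?

(iii) Can adaptive measurements replace frequency filtering?

The answers have precedents in simpler settings. Spectral photon counting is optimal for weak Gaussian phase modulation [14]. Weak thermal sources are routinely treated by keeping at most one photon per coherence time [15], and spatially local measurements are then inefficient [16]. The light considered here is non-Gaussian and correlated in time. It also contains arbitrarily many photons, because we take the long-time limit before the low-efficiency limit.

Section II defines the model and the receivers. Section III gives the quantum limit and a receiver that attains it. Section IV treats time-local detection, and Sec. V solves two examples. The proofs are in the appendices.

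## II. General framework

### A. Model

The source has a finite-dimensional Hilbert space $\mathcal H$, a Hamiltonian $H$ and finitely many jump operators $L_k$. These operators depend smoothly on a real parameter $\theta$. In the frame of the drive, the Liouvillian is

$$
\mathcal L X=KX+XK^\dagger+\sum_k L_kXL_k^\dagger,\qquad K=-iH-\tfrac12\sum_kL_k^\dagger L_k. \tag{1}
$$

A fraction $\varepsilon$ of the output of the channel $L\equiv L_0$ reaches the receiver. All other light is lost, and the receiver does not act on the source.

We assume that, at the working point $\theta_0$, every initial state relaxes to the same full-rank steady state $\rho$. This remains true near $\theta_0$, where $\rho$ is smooth and relaxation is exponential. We exclude the trivial case $L\propto\mathbb 1$. The source starts in its steady state, and a prime denotes $\partial_\theta$.

Let $\alpha=\mathrm{Tr}(\rho L)$ be the mean field and let $c=L-\alpha$. The first-order coherence and the incoherent spectrum are

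$$
g(t)=g(-t)^*=\mathrm{Tr}[c^\dagger e^{t\mathcal L}(c\rho)]\quad(t\ge0),\qquad S(\omega)=\int dt\,g(t)e^{-i\omega t}. \tag{2}
$$

The incoherent photon flux is $n=g(0)=\int S\,d\omega/2\pi>0$. Since $S$ is a nonzero rational function, it has at most finitely many zeros.

### B. Metrological strategy

Let $F_T$ be the classical Fisher information (CFI) of a measurement on the field collected during $[0,T]$. Its supremum over all measurements is the QFI $I_T$. The QFI rate is

$$
\mathcal I(\varepsilon)=\limsup_{T\to\infty}I_T/T. \tag{3}
$$

We compare it with two classes of receivers.

A *spectral receiver* displaces the collected field by a constant, so that its mean amplitude at $\theta_0$ becomes $\sqrt\varepsilon\,z$. The field then crosses a passive, time-independent linear network with finitely many output ports. The receiver records the total count $N_k$ at each port.

The power transmissions obey $\sum_kf_k(\omega)\le1$. We take each $f_k$ to be continuous at $\omega=0$ and equal to a constant plus an integrable function. This covers Lorentzian filters, ideal frequency bins and unfiltered counting. The flux at port $k$ is $\varepsilon n_k$, where

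$$
n_k=f_k(0)\,|z+\alpha(\theta)-\alpha(\theta_0)|^2+m_k,\qquad m_k=\int\frac{d\omega}{2\pi}f_kS. \tag{4}
$$

A *time-local receiver* is one that, for every $\tau>0$, can be implemented by measuring consecutive windows of length $\tau$ separately. Each measurement may depend on all earlier outcomes. Photon counting, homodyne detection and heterodyne detection belong to this class, with arbitrary feedback on the local oscillator. We write $\mathcal F_{\rm loc}(\varepsilon)=\limsup_{T\to\infty}\sup F_T/T$, with the supremum taken over this class.

## III. Quantum limit at low collection efficiency

### A. Spectral formula for the quantum Fisher information

**Theorem 1.** *For every source in Sec. II A, $\mathcal I(\varepsilon)=\varepsilon J+o(\varepsilon)$ as $\varepsilon\to0$, where*

$$
\boxed{\,J=4|\alpha'|^2+\int\frac{d\omega}{2\pi}\,\frac{S'(\omega)^2}{S(\omega)}<\infty.\,} \tag{5}
$$

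*The same holds with $\liminf$ in Eq. (3).*

The main difficulty is the upper bound, which must cover collective measurements on arbitrarily long records. The QFI is not subadditive, so one cannot simply add the contributions of short windows.

We instead bound the QFI by that of a suitable purification [17,18]. The *lost* light is sent into a fictitious, $\theta$-dependent coherent absorber [19]. At $\varepsilon=0$, source and absorber then stay in a dark state. Each collected photon disturbs this state and releases a transient into the lost field. A frequency-dependent rotation removes the $\theta$ dependence of the transient, except for that of its norm $\sqrt{S(\omega)}$. Appendices B and C carry out this construction with estimates that are uniform in $T$.

### B. Optimal filtering and mean-field engineering

The matching lower bound comes from an explicit receiver.

**Theorem 2.** *For a spectral receiver, let $J_{\rm rec}=\sum_{k:n_k>0}n_k'^2/n_k$. If $J_{\rm rec}>0$, there is a constant $C$, depending on the source and the receiver, such that*

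$$
\liminf_{T\to\infty}\frac{F_T}{T}\ge\frac{\varepsilon J_{\rm rec}}{1+C\varepsilon}\qquad(0<\varepsilon\le1). \tag{6}
$$

*The supremum of $J_{\rm rec}$ over spectral receivers equals $J$. Finite chains of Lorentzian filters suffice to approach it.*

The proof, in Appendix D, uses only the weighted count $\sum_k(n_k'/n_k)N_k$. Coincidences and higher moments therefore cannot improve on an optimized filter bank at first order in $\varepsilon$.

The best displacement is also explicit. If only port $0$ transmits the carrier, the Cauchy–Schwarz inequality gives

$$
\frac{n_0'^2}{n_0}=\frac{[m_0'+2f_0(0)\,\mathrm{Re}(z^*\alpha')]^2}{m_0+f_0(0)|z|^2}\le\frac{m_0'^2}{m_0}+4f_0(0)|\alpha'|^2, \tag{7}
$$

with equality at

$$
z_{\rm opt}=2\alpha' m_0/m_0'. \tag{8}
$$

If $m_0'=0$, equality is approached by taking $z$ large along $\alpha'$, which is the homodyne limit. Equation (8) is the counterpart, for time-integrated counts, of the displacement optimized numerically in Ref. [13].

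## IV. Necessity of frequency resolution

**Theorem 3.** *For every source in Sec. II A, $\mathcal F_{\rm loc}(\varepsilon)=\varepsilon J_0+o(\varepsilon)$, where*

$$
J_0=4|\alpha'|^2+\frac{n'^2}{n}. \tag{9}
$$

The lower bound follows from Eqs. (6) and (7) with a single port, $f_0\equiv1$. A constant displacement is thus as good as any feedback rule at this order. The upper bound is proved in Appendix E.

In terms of the normalized line shape $p(\omega)=S(\omega)/2\pi n$, the gap between the two limits is

$$
J-J_0=n\int d\omega\,\frac{p'(\omega)^2}{p(\omega)}. \tag{10}
$$

Whenever $p'\not\equiv0$, time-local receivers miss the quantum limit at all sufficiently small $\varepsilon$. The optimality of sequential readout for pure states [7] therefore does not extend to lossy detection.

## V. Applications

The integrals in this section are evaluated in Appendix F.

### A. Example 1: Resonance fluorescence

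Take $H=\Delta\sigma^\dagger\sigma+\Omega(\sigma+\sigma^\dagger)$ and $L=\sqrt\gamma\,\sigma$, with $\Omega>0$. Writing $D=\gamma^2+4\Delta^2+8\Omega^2$, the mean field and Mollow's spectrum [20] are

$$
\alpha=-\sqrt\gamma\,\frac{2i\gamma\Omega+4\Delta\Omega}{D},\qquad S=\frac{16\gamma^2\Omega^4(\omega^2+\gamma^2+2\Omega^2)}{D\,|\mathcal P(i\omega)|^2}, \tag{11}
$$

where $\mathcal P(x)=x^3+2\gamma x^2+(4\Omega^2+\Delta^2+5\gamma^2/4)x+\gamma D/4$. The incoherent flux is $n=32\gamma\Omega^4/D^2$.

For $\theta=\Omega$ at resonance,

$$
J_0=\frac{16\gamma^3}{(\gamma^2+8\Omega^2)^2},\qquad \lim_{\Omega\to\infty}J=\frac{8}{9\gamma}. \tag{12}
$$

Equation (F5) gives $J$ at any drive. The first-order advantage of filtering over the best time-local receiver grows as $J/J_0\sim(32/9)(\Omega/\gamma)^4$.

For $\theta=\Delta$ at resonance, $S'=0$ because $S$ is even in $\Delta$. Hence

$$
J=J_0=\frac{64\gamma\Omega^2}{(\gamma^2+8\Omega^2)^2}. \tag{13}
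$$

This is the case in which Ref. [13] found large gains from coincidences in undisplaced counting. Here every undisplaced flux has zero derivative, so undisplaced mean counts are uninformative. Nevertheless, displacing the carrier gives access to the entire first-order QFI.

### B. Example 2: Dispersively monitored qubit

Take $H=\Omega\sigma_x$, $L=\sqrt\kappa\,\sigma_z$ and $\theta=\Omega>0$. Then $\rho=\mathbb 1/2$, $\alpha=0$ and $n=\kappa$. The Bloch equations give

$$
S=\frac{16\kappa^2\Omega^2}{(4\Omega^2-\omega^2)^2+4\kappa^2\omega^2},\qquad J_0=0,\qquad J=\frac2\kappa+\frac{2\kappa}{\Omega^2}. \tag{14}
$$

Time-local receivers thus recover a vanishing fraction of the QFI as $\varepsilon\to0$.

Yang *et al.* [8] observed numerically that, for the drive strength of a fluorescent qubit, the lossy QFI is at most $\varepsilon$ times the lossless QFI. They asked whether this bound extends to other nonlinear sensors. The present example shows that it does not hold in general.

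Indeed, $\mathcal L^\dagger\sigma_x=-2\kappa\sigma_x$, so the pure-state bound [1,2] gives

$$
I_T\le4\int_0^T\!\!\int_0^T\langle\sigma_x(t_1)\sigma_x(t_2)\rangle\,dt_1dt_2=4\int_0^T\!\!\int_0^Te^{-2\kappa|t_1-t_2|}dt_1dt_2\le\frac{4T}{\kappa}. \tag{15}
$$

Together with Theorem 1, this yields

$$
\lim_{\varepsilon\to0}\frac{\mathcal I(\varepsilon)}{\varepsilon\,\mathcal I(1)}\ge\frac12\left(1+\frac{\kappa^2}{\Omega^2}\right). \tag{16}
$$

The ratio exceeds one for $\kappa>\Omega$ and is unbounded in the Zeno regime. A related tolerance to loss was found in Ref. [12] for the counting record of a critical bosonic mode.

## VI. Conclusions

To first order in the collection efficiency, the information in the light of a Markovian source is fixed by its mean field and spectrum. Displaced, frequency-resolved counting attains this limit among all quantum measurements on the collected field. Time-local detection attains it exactly when the line shape carries no information.

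The results are local in $\theta$, since the displacement and weights are chosen at a working point. They are also asymptotic in $\varepsilon$, and we have not bounded the rate at which the remainder in Theorem 1 vanishes. The range of the linear regime depends on the source. In the Zeno regime of Example 2, Eq. (15) shows that it requires $\varepsilon\lesssim\Omega^2/\kappa^2$. The next order, where photon correlations can contribute, and the extension to infinite-dimensional sources remain open.

## Appendix A: Purification bounds

We write $q(\varrho)$ for the QFI of a family of states. The constant $C$ may change from line to line.

**Lemma 1** [17,18]. *Let $\varrho=\mathrm{Tr}_E|\Psi\rangle\langle\Psi|$ and $\varrho'=\mathrm{Tr}_E(|\Phi\rangle\langle\Psi|+|\Psi\rangle\langle\Phi|)$. Then $q(\varrho)\le4\|\Phi+ih\Psi\|^2$ for every bounded Hermitian $h$ on $E$.*

*Proof.* An element $\Pi$ of a measurement on $\varrho$ commutes with $h$. Its probability therefore obeys $p'=2\,\mathrm{Re}\langle\Psi|\Pi|\Phi+ih\Psi\rangle$. By Cauchy–Schwarz, $p'^2/p\le4\|\Pi^{1/2}(\Phi+ih\Psi)\|^2$. Sum over the outcomes. ∎

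In finite dimension, let $\Lambda$ be the symmetric logarithmic derivative. The choice $\Phi=\Lambda\Psi/2$ gives $q=4\|\Phi\|^2$ and $\langle\Psi|\Phi\rangle=0$.

**Lemma 2.** *If $a\ne0$ and $\mathrm{Re}\langle a|r\rangle=0$, there is a Hermitian $h$, supported on the span of $a$ and $r$, with $iha=-r$ and $\|h\|\le3\|r\|/\|a\|$. If $r\perp a$, the factor 3 can be dropped.*

*Proof.* Take

$$
h=\frac{i(|r\rangle\langle a|-|a\rangle\langle r|)}{\|a\|^2}-\frac{i\langle a|r\rangle}{\|a\|^4}|a\rangle\langle a|.\qquad∎
$$

**Lemma 3.** *Let $V$ be an isometry into $\mathcal X\otimes E$, and let $\Pi$ project onto a unit vector $e\in\mathcal X$. Suppose that $\|(1-\Pi)V\|\le\eta\le1/2$. For a unit vector $\psi$ and any $\phi\perp\psi$, there is a bounded Hermitian $h$ on $E$ with $\|V\phi+ihV\psi\|\le3\eta\|\phi\|$.*

*Proof.* Write $\Pi V\psi=e\otimes a$ and $\Pi V\phi=e\otimes b$. Then $\|a\|^2\ge3/4$. Since $V\phi\perp V\psi$, we also have $|\langle a|b\rangle|\le\eta^2\|\phi\|$. Apply Lemma 2 to the component of $b$ orthogonal to $a$. What remains is the component of $b$ along $a$, together with $(1-\Pi)V\phi$ and $ih(1-\Pi)V\psi$. Their norms add up to at most

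$$
\left(\eta^2/\|a\|+\eta+\eta/\|a\|\right)\|\phi\|\le3\eta\|\phi\|.\qquad∎
$$

## Appendix B: Dark-state representation of the source

### 1. Construction

Let $\mathcal K$ be the space of operators on $\mathcal H$, with inner product $\mathrm{Tr}(X^\dagger Y)$. It describes the source and an absorber of equal dimension. Source operators multiply from the left, and absorber operators multiply from the right. The unit vector $d=\rho^{1/2}$ purifies $\rho$.

Following Ref. [19], define the absorber operators

$$
R_kX=-X\rho^{-1/2}L_k\rho^{1/2},\qquad K_AX=X\rho^{1/2}K^\dagger\rho^{-1/2}. \tag{B1}
$$

The identity $\mathcal L\rho=0$ gives $K_A+K_A^\dagger+\sum_kR_k^\dagger R_k=0$.

Set $\lambda_0=\sqrt{1-\varepsilon}$ and $\lambda_k=1$ for $k\ne0$. Let $Z_j$ be Kraus operators of the completely depolarizing channel on the absorber. Define a Liouvillian $\mathcal G_\varepsilon$ on $\mathcal K$ with collected jump operator $\sqrt\varepsilon L$, and with no-jump generator and lost jump operators

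$$
G=K+K_A-\sum_k\lambda_kR_k^\dagger L_k,\qquad M_{jk}=Z_j(\lambda_kL_k+R_k). \tag{B2}
$$

It preserves the trace because $G+G^\dagger+\varepsilon L^\dagger L+\sum M_{jk}^\dagger M_{jk}=0$. We have added the operators $Z_j$ to guarantee relaxation to the dark state.

Under the partial trace over the absorber, the $Z_j$ drop out and all terms containing $R_k$ or $K_A$ cancel. Thus $\mathrm{Tr}_A\circ\mathcal G_\varepsilon=\mathcal L\circ\mathrm{Tr}_A$. The collected field is determined by this evolution and by insertions of $L$ and $L^\dagger$ [21], which act only on the source. The extended system, started in $d$, therefore emits exactly the original collected field.

At $\varepsilon=0$,

$$
GX=\mathcal L(X\rho^{1/2})\rho^{-1/2},\qquad Gd=G^\dagger d=M_{jk}d=0. \tag{B3}
$$

Hence $e^{Gt}$ decays exponentially on $d^\perp$. Moreover,

$$
Ld=\alpha d+v,\qquad v\perp d,\qquad \langle v|e^{Gt}|v\rangle=g(t)\quad(t\ge0). \tag{B4}
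$$

We now conjugate all operators by a smooth $\theta$-dependent unitary on $\mathcal K$ that makes $d$ independent of $\theta$. This does not change the emitted fields. Let $P=1-|d\rangle\langle d|$.

### 2. Relaxation

At $\varepsilon=0$, the state just after a jump has the form $\varrho_S\otimes\mathbb 1/\dim\mathcal H$. Its population in $d$ is at least $p_*=\rho_{\min}/\dim\mathcal H$, where $\rho_{\min}>0$ is the smallest eigenvalue of $\rho$. Since $G^\dagger d=0$, the dark population grows at no less than $p_*$ times the jump rate.

Choose $t_0$ with $\|e^{Gt_0}P\|^2\le1/2$. From any state $\varrho$, a jump occurs before $t_0$ with probability at least $\mathrm{Tr}(P\varrho)/2$. Therefore

$$
\mathrm{Tr}(Pe^{t_0\mathcal G_0}\varrho)\le(1-p_*/2)\,\mathrm{Tr}(P\varrho). \tag{B5}
$$

Every state thus converges exponentially to $|d\rangle\langle d|$, uniformly for $\theta$ near $\theta_0$. In particular, $e^{t\mathcal G_0}$ decays exponentially on traceless operators.

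The difference $\mathcal G_\varepsilon-\mathcal G_0$ is $O(\varepsilon)$ and has traceless outputs. Duhamel's formula then gives

$$
\mathrm{Tr}\big(Pe^{t\mathcal G_\varepsilon}|d\rangle\langle d|\big)\le C_0\varepsilon\qquad\text{for all }t\ge0. \tag{B6}
$$

### 3. Emitted fields

Put $s=\sqrt\varepsilon$. Evolution for a time $\tau$ defines an isometry $V_s(\tau):\mathcal K\to\mathcal K\otimes B\otimes E$, where $B$ and $E$ are the collected and lost fields.

The $N$-photon term of its Dyson series has norm at most $(C\tau)^{N/2}/\sqrt{N!}$, and derivatives add only polynomial factors in $N$. Thus $V_s$ is norm-smooth in $(\theta,s)$ for $|s|<1$. It obeys $V_{-s}=(-1)^{N_B}V_s$, where $N_B$ counts collected photons.

Expand $V_s=V_0+sV^{(1)}+O(s^2)$. Since Eq. (B2) depends only on $s^2$,

$$
V_0d=d\otimes\mathrm{vac},\qquad V_0'd=0,\qquad V^{(1)}d=\int_0^\tau dt\,|t\rangle_B\otimes V_0(\tau,t)Ld. \tag{B7}
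$$

Here $|t\rangle_B$ is one collected photon at time $t$, and $V_0(\tau,t)$ evolves from $t$ to $\tau$.

Equation (B5) implies $\|PV_0(t)\|\le Ce^{-\nu t}$ for some $\nu>0$. Split $[0,t]$ into intervals of length at most one and apply the product rule. Because $V_0'd=0$, the $j$th term is bounded by $Ce^{-\nu j}$. After multiplication by $P$ on the left, it is bounded by $Ce^{-\nu t}$. Hence

$$
\|V_0'(t)\|\le C,\qquad \|PV_0'(t)\|\le C(1+t)e^{-\nu t}. \tag{B8}
$$

Evolution after time $t$ changes only the component $PV_0(t)x$. These bounds therefore show that $V_0(t)x$ and its derivative are Cauchy, uniformly in $\theta$, when the fields are extended by vacuum. Consequently,

$$
V_0(t)x\to d\otimes Wx,\qquad V_0'(t)x\to d\otimes W'x, \tag{B9}
$$

where $W$ is a continuously differentiable isometry from $\mathcal K$ into the lost field.

## Appendix C: Upper bound in Theorem 1

### 1. Rotation of the lost field

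Let $u=Wv$, and let a subscript $t$ denote translation in time. Since $\langle d|e^{Gt}|v\rangle=0$, both $u$ and $u'$ are orthogonal to the vacuum. For $t\ge0$, the vector $u_t$ has no photon in $[0,t]$. Hence

$$
\langle u_t|u\rangle=\langle Wv|We^{Gt}v\rangle=g(t). \tag{C1}
$$

Label a nonempty photon configuration by its earliest time, its delays and its channels. This identifies the nonvacuum sector of the lost field with $L^2(\mathbb R;\mathcal N)$, where $\mathcal N$ carries the delays and channels. Translations act only on the earliest time. Fourier transforming in that variable, Eq. (C1) and its derivative give, for almost every $\omega$,

$$
\|\hat u(\omega)\|^2=S(\omega),\qquad 2\,\mathrm{Re}\langle\hat u(\omega)|\hat u'(\omega)\rangle=S'(\omega). \tag{C2}
$$

In particular $S'^2/S\le4\|\hat u'\|^2$, so $J$ is finite.

Lemma 2 provides a measurable Hermitian family $h(\omega)$ with $\hat u'+ih(\omega)\hat u=(S'/2S)\hat u$. Replace $h(\omega)$ by zero wherever its norm exceeds a cutoff $R$. This defines a bounded, translation-invariant operator $h$, which we set to zero on the vacuum. Dominated convergence, with dominating function $\|\hat u'\|^2$, gives

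$$
\lim_{R\to\infty}4\big(|\alpha'|^2+\|u'+ihu\|^2\big)=J. \tag{C3}
$$

### 2. Bound for arbitrarily many blocks

Fix $R$ and a block length $\tau\ge1$. Let $h_\tau$ be the compression of $h$ to states whose photons all lie in $[0,\tau]$. For one block, define

$$
\widetilde V_s=V_s'+ih_\tau V_s,\qquad \beta_s=V_s^\dagger\widetilde V_s,\qquad \mathcal E_s(Y)=V_s^\dagger YV_s. \tag{C4}
$$

The operator $\beta_s$ is anti-Hermitian. Both $\beta_s$ and $\mathcal E_s$ are even in $s$.

We remove the cross terms between blocks with a Poisson equation, as in the lossless theory [22]. We seek a real $\chi_s$ and an anti-Hermitian $Y_s$ on $\mathcal K$ such that

$$
Y_s-\mathcal E_s(Y_s)+i\chi_s=\beta_s,\qquad \langle d|Y_s|d\rangle=0. \tag{C5}
$$

At $s=0$ the homogeneous system has only the zero solution. Its expectation in $d$ forces $\chi=0$, and then $Y=\mathcal E_0^j(Y)\to\langle d|Y|d\rangle\mathbb 1=0$. The system is square, so for small $s$ it has a unique solution, which is smooth and even in $s$.

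Since $\widetilde V_0d=0$, we have $\beta_0=P\beta_0P$. It follows that

$$
\chi_0=0,\qquad Y_0=\sum_{j\ge0}\mathcal E_0^j(\beta_0)=PY_0P. \tag{C6}
$$

By Eq. (B8), the $j$th term has norm at most $C(1+R)e^{-2\nu j\tau}$. Thus $\|Y_0\|$ is bounded independently of $\tau\ge1$.

Now define

$$
\Theta_s=\widetilde V_s+Y_sV_s-V_sY_s-i\chi_sV_s, \tag{C7}
$$

so that $V_s^\dagger\Theta_s=0$. Let $\Psi$ be the state obtained from $d$ after $N$ blocks. Let $\Phi_j$ be the same vector with the $j$th isometry replaced by $\Theta_s$. The terms containing $Y_s$ telescope, so

$$
\Big\|\Psi'+i\sum_{j=1}^N\big(h_\tau^{(j)}-\chi_s\big)\Psi-\sum_{j=1}^N\Phi_j\Big\|\le2\|Y_s\|. \tag{C8}
$$

The vectors $\Phi_j$ are mutually orthogonal, because contracting from the last block produces the factor $V_s^\dagger\Theta_s$. Splitting the input of block $j$ into its $d$ and $P$ components and using Eq. (B6) gives

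$$
\|\Phi_j\|\le\|\Theta_sd\|+s\sqrt{C_0}\,\|\Theta_s\|.
$$

Apply Lemma 1 and let $N\to\infty$. Since $I_T$ is nondecreasing in $T$,

$$
\mathcal I(\varepsilon)\le\frac4\tau\Big(\|\Theta_sd\|+s\sqrt{C_0}\,\|\Theta_s\|\Big)^2. \tag{C9}
$$

### 3. Low-efficiency limit

Let $\widetilde V^{(1)}$ be the coefficient of $s$ in $\widetilde V_s$. Equation (C6) and the evenness of $Y_s$ and $\chi_s$ give

$$
\Theta_sd=s\big(\widetilde V^{(1)}+Y_0V^{(1)}\big)d+O(s^2).
$$

By Eq. (B7), $\|PV^{(1)}d\|^2\le C\int_0^\tau e^{-2\nu(\tau-t)}dt\le C$. Both $\|Y_0V^{(1)}d\|$ and $\|\Theta_0\|$ are therefore bounded independently of $\tau$. Hence

$$
\limsup_{\varepsilon\to0}\frac{\mathcal I(\varepsilon)}\varepsilon\le\frac4\tau\big(\|\widetilde V^{(1)}d\|+C_R\big)^2, \tag{C10}
$$

with $C_R$ independent of $\tau$. Furthermore,

$$
\|\widetilde V^{(1)}d\|^2=\int_0^\tau dt\,\big\|(\partial_\theta+ih_\tau)[V_0(\tau,t)(\alpha d+v)]\big\|^2. \tag{C11}
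$$

The integrand is uniformly bounded. Let both $t$ and $\tau-t$ tend to infinity. By Eq. (B9), $V_0(\tau,t)v$ and its derivative approach $d\otimes u_t$ and $d\otimes u_t'$. The components of $u_t$ and $(hu)_t$ with photons outside $[0,\tau]$ tend to zero, so $h_\tau u_t-(hu)_t\to0$.

The integrand thus tends to $|\alpha'|^2+\|u'+ihu\|^2$, and so does its average over $[0,\tau]$. Letting $\tau\to\infty$ in Eq. (C10), and then $R\to\infty$ with Eq. (C3), proves the upper bound. The lower bound follows from Theorem 2. ∎

## Appendix D: Proof of Theorem 2

### 1. Counting statistics

Omit the ports with $n_k=0$. Fix $w_k=n_k'/n_k$ at $\theta_0$, and set $\mathcal Q=\sum_kw_kN_k$.

The spectrum of the field restricted to $[0,T]$ is its stationary spectrum convolved with a Fejér kernel. Since $S$ and $S'$ are integrable and $f_k$ is continuous at zero, $\langle N_k\rangle/T\to\varepsilon n_k$ and $\langle N_k\rangle'/T\to\varepsilon n_k'$. Normal ordering then gives

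$$
\langle\mathcal Q\rangle'=\varepsilon TJ_{\rm rec}+o(T),\qquad \mathrm{Var}\,\mathcal Q=\varepsilon TJ_{\rm rec}+\varepsilon^2\mathcal C_T+o(T), \tag{D1}
$$

where

$$
\mathcal C_T=\int_{[0,T]^4}d^4t\;\check w(t_1-t_2)\check w(t_3-t_4)\big[\langle\zeta_1^*\zeta_2\zeta_3^*\zeta_4\rangle-\langle\zeta_1^*\zeta_2\rangle\langle\zeta_3^*\zeta_4\rangle\big]. \tag{D2}
$$

The brackets denote time- and normally ordered correlators of $\zeta=z+c$, given by the regression theorem [21]. The kernel $\check w$ is the Fourier transform of the bounded function $w=\sum_kw_kf_k$. It is a multiple of a delta function plus a bounded function.

We show that $\mathcal C_T=O(T)$. The cumulants $C_2$, $C_3$ and $C_4$ of $\zeta$ decay exponentially in the diameter of their time arguments. To see this, replace $e^{t\mathcal L}$ by $\rho\,\mathrm{Tr}$ across the largest time gap. The error is exponentially small, and the moments then factorize across the gap, so the cumulant vanishes.

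Let $y$ be the restriction of $\check w*1_{[0,T]}$ to $[0,T]$. Then $\|y\|_2^2=O(T)$ and hence $\|y\|_1=O(T)$. Expanding Eq. (D2) in cumulants leaves four types of terms:

- The $C_4$ term is $O(T)$ by exponential decay.
- The $zC_3$ terms are bounded by $C\|y\|_1$.
- The terms with $C_2$ and two mean fields are bounded by $C\|y\|_2^2$.
- The $C_2C_2$ terms are bounded by $\|w\|_\infty^2$ times the squared Hilbert–Schmidt norm of $C_2$ on $[0,T]^2$, which is $O(T)$.

The inequality $F_T\ge(\langle\mathcal Q\rangle')^2/\mathrm{Var}\,\mathcal Q$ now gives Eq. (6).

### 2. Optimization of the filters

Take ideal filters on finitely many disjoint bounded intervals, with zero in the interior of one of them. By Eq. (7),

$$
\sup_zJ_{\rm rec}=4|\alpha'|^2+\sum_k\frac{m_k'^2}{m_k}. \tag{D3}
$$

The sum is the squared norm of the projection of $S'/S$ onto the corresponding step functions in $L^2(S\,d\omega/2\pi)$. Step functions are dense in this space, so Eq. (D3) can be brought arbitrarily close to $J$. No receiver exceeds $J$, by Eq. (6) and Appendix C.

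To approximate these filters, use a chain of two-sided cavities with transmissions

$$
\ell_j(\omega)=\frac{\Gamma^2/4}{(\omega-\omega_j)^2+\Gamma^2/4},
$$

each passing its reflected light to the next. In fixed frequency units, fill each interval with centers $\omega_j$ spaced by $\Gamma^{3/2}$, and add the counts belonging to that interval.

At an interior frequency, the nearest cavity reflects a fraction at most $4\Gamma$. At a fixed exterior frequency, the cavities of that interval together transmit $O(\Gamma^{1/2})$. As $\Gamma\to0$, the transmissions therefore converge to the ideal ones except at the endpoints. Dominated convergence applies to $n_k$ and $n_k'$. ∎

## Appendix E: Upper bound in Theorem 3

Fix a window length $\tau$ and use the representation of Appendix B. Constants below may depend on $\tau$, but not on the receiver, the window index or $\varepsilon$.

Let $\varrho_j$ be the state on $\mathcal K$ conditioned on the first $j$ outcomes. Define $X_j=\mathbb E\,q(\varrho_j)$, where the average is over these outcomes. For a given history, choose a purification $\psi$ of $\varrho_j$ and a tangent vector $\phi\perp\psi$ with $4\|\phi\|^2=q(\varrho_j)$. Set $\mu=\|P\psi\|$. Averaging over histories restores the unconditional state, so Eq. (B6) gives $\mathbb E\mu^2\le C_0\varepsilon$.

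Further evolution produces the vector $V_s\psi$ with tangent $V_s'\psi+V_s\phi$. In applying Lemmas 1–3, we include the purifying reference in the discarded system.

### 1. Information in the conditional state

Evolve for $\ell$ windows, and let $\Pi$ project onto $d\otimes\mathrm{vac}_B$. Then

$$
\|(1-\Pi)V_s\|\le Ce^{-\nu\ell\tau}+C_\ell s.
$$

Choose $\ell$ large and then $s$ small, so that this is at most $1/6$. Lemma 3 reduces the contribution of $V_s\phi$ to at most $\|\phi\|/2$. Also, $\|V_s'\psi\|\le C(\mu+s)$, because $V_0'd=0$.

By Lemma 1, the QFI on $\mathcal K\otimes B$ is at most $4[\|\phi\|/2+C(\mu+s)]^2$. The average conditional QFI after any measurement of $B$ cannot exceed it. Minkowski's inequality gives

$$
\sqrt{X_{j+\ell}}\le\tfrac12\sqrt{X_j}+Cs. \tag{E1}
$$

For $j\le\ell$, we have $X_j\le4\|V_s'(j\tau)d\|^2\le C\varepsilon$. Hence $X_j\le C\varepsilon$ for all $j$.

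### 2. Information in the next window

Now evolve for one window and keep only $B$. Since $n=\|v\|^2$ and $v,v'\perp d$, Lemma 2 gives a Hermitian $h_1$ on $\mathcal K$ with

$$
h_1d=0,\qquad v'+ih_1v=\frac{n'}{2n}v. \tag{E2}
$$

In this appendix set $\widetilde V_s=V_s'+ih_1V_s$. Then $\|\widetilde V_0\psi\|\le C\mu$ and $\mathrm{Re}\langle V_0\psi|\widetilde V_0\psi\rangle=0$. Both $V_0\psi$ and $\widetilde V_0\psi$ have $B$ in the vacuum. Lemma 2 therefore gives an operator $h_2$ on the discarded system with $ih_2V_0\psi=-\widetilde V_0\psi$ and $\|h_2\|\le C\mu$. It follows that

$$
\|\widetilde V_s\psi+ih_2V_s\psi\|\le s\|\widetilde V^{(1)}d\|+Cs(\mu+s). \tag{E3}
$$

Lemma 3, with $e=\mathrm{vac}_B$ and $\eta=Cs$, gives an operator $h_3$ with $\|V_s\phi+ih_3V_s\psi\|\le Cs\|\phi\|$.

Apply Lemma 1 with $h=h_1+h_2+h_3$. The conditional CFI of the next outcome is at most

$$
4\varepsilon\big[\|\widetilde V^{(1)}d\|+C(\mu+\|\phi\|+s)\big]^2.
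$$

The total CFI is the sum of the averaged conditional CFIs. Since $\mathbb E\mu^2$ and $\mathbb E\|\phi\|^2$ are $O(\varepsilon)$,

$$
\mathcal F_{\rm loc}(\varepsilon)\le\frac{4\varepsilon}{\tau}\|\widetilde V^{(1)}d\|^2+C\varepsilon^{3/2}. \tag{E4}
$$

As $\tau\to0$, $V_0(\tau,t)\to\mathbb 1\otimes\mathrm{vac}$ and $V_0'(\tau,t)\to0$, uniformly in $t$. Equations (B7) and (E2) then give

$$
\frac4\tau\|\widetilde V^{(1)}d\|^2\to4\Big\|\alpha'd+\frac{n'}{2n}v\Big\|^2=J_0.
$$

Divide Eq. (E4) by $\varepsilon$, let $\varepsilon\to0$, and then let $\tau\to0$. ∎

## Appendix F: Spectral integrals

Write $\langle f\rangle=\int f\,d\omega/2\pi$ and $Q=(b-\omega^2)^2+r^2\omega^2$. Contour integration gives

$$
\Big\langle\frac1Q\Big\rangle=\frac1{2br},\qquad U(x)\equiv\Big\langle\frac1{(\omega^2+x^2)Q}\Big\rangle=\frac{x+r}{2xbr(x^2+xr+b)}. \tag{F1}
$$

Direct differentiation gives the two identities

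$$
j_b\equiv\Big\langle\frac{(\partial_bS)^2}{S}\Big\rangle=\partial_b^2n-\langle S\,\partial_b^2\ln S\rangle,\qquad \frac{\partial_b^2\ln Q}{Q}=\mathfrak D\frac1Q, \tag{F2}
$$

where $\mathfrak D=-\frac12\partial_b^2-\frac1{2b}\partial_b-\frac1{2br}\partial_r$. In both examples $\partial_\Omega b=8\Omega$, so the spectral part of $J$ is $64\Omega^2j_b$.

For Example 2, $b=4\Omega^2$, $r=2\kappa$ and $S=2\kappa br/Q$. Hence

$$
j_b=\frac\kappa{b^2}+2\kappa br\,\mathfrak D\frac1{2br}=\frac\kappa{2b^2}+\frac\kappa{2br^2}, \tag{F3}
$$

which yields Eq. (14).

For Example 1, set $\gamma=1$ and $\Delta=0$. Then

$$
S=\frac{A(\omega^2+a^2)}{(\omega^2+1/4)\,Q},
$$

with $b=4\Omega^2+1/2$, $r=3/2$, $a=\sqrt{b/2+3/4}$ and $A=(b-1/2)^2/2b$. The flux is $n=A/b$. Equation (F2) and partial fractions give

$$
j_b=\big[\partial_b^2n-n\,\partial_b^2\ln A\big]+A\,\frac{U(1/2)-U(a)}{2(b+1)}+A\Big[\mathfrak D\frac1{2br}+\frac{b+1}2\,\mathfrak DU(1/2)\Big]. \tag{F4}
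$$

Evaluating these three terms at $r=3/2$ and adding the mean-field contribution, we obtain

$$
J=\frac{16(1-8\Omega^2)^2}{(1+8\Omega^2)^4}+64\Omega^2\left[\frac{4b^2-4b+5}{8b^4}+\frac{A(20a^2+16a-3)}{36ab(a+1)(b+1)^2}+\frac{A(2b^3-21b^2-20b-9)}{18b^3(b+1)^2}\right]. \tag{F5}
$$

At strong drive, the bracket is asymptotic to $1/(18b)$ and $64\Omega^2\sim16b$. This proves the limit in Eq. (12).
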